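# A short proof of the sharp Hardy–Littlewood–Sobolev type inequalities on the half space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dou, Guo and Zhu proved two sharp conformally invariant inequalities on the upper half space: a reversed Hardy–Littlewood–Sobolev inequality, and an inequality for a Poisson-type kernel. We prove both, with all cases of equality, by one elementary argument. A Möbius transformation moves the centre of mass of a function on the sphere to the origin. After that, a single two-point rearrangement strictly improves the function unless it is constant. This step respects pointwise upper and lower bounds, so we only need optimizers in a weakly compact class of bounded functions.

## 1. Introduction

### The theorem

Let $B$ be the open unit ball of $\mathbb R^n$, let $S=\partial B$ carry surface measure $d\xi$, and put $d=n-1$. We write $\|u\|_r=(\int |u|^r)^{1/r}$ for every $r\neq0$. Consider two cases:

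* **(i)** $n\ge2$, $\alpha>n$ and $\beta=0$;
* **(ii)** $n\ge3$, $2\le\alpha<n$ and $\beta=1$.

In both cases set
$$
p=\frac{2(n-1)}{n+\alpha-2-2\beta},\qquad t=\frac{2n}{n+\alpha},\qquad q=\frac{2n}{n-\alpha},\qquad s=\frac{n-\alpha}2+\beta .
$$
These exponents satisfy
$$
\frac1t+\frac1q=1,\qquad d-s=\frac dp,\qquad q(s-\beta)=n. \tag{1}
$$
For $F\ge0$ on $\partial\mathbb R^n_+$, define
$$
EF(x)=\int_{\partial\mathbb R^n_+}\frac{x_n^\beta\,F(y)}{|x-y|^{2s}}\,dy,\qquad x\in\mathbb R^n_+ .
$$
Finally, put
$$
C=2^{-\beta}\,|S|^{-1/p}\,\|H\|_{L^q(B)},\qquad H(x)=\int_S\frac{(1-|x|^2)^\beta}{|x-\xi|^{2s}}\,d\xi .
$$

**Theorem 1** ([DGZ, Theorems 1.1 and 1.2]). *Let $F\in L^p(\partial\mathbb R^n_+)$ and $G\in L^t(\mathbb R^n_+)$ be nonnegative and nonzero. Then*
$$
\int_{\mathbb R^n_+}G\,EF\,dx\ \ge\ C\,\|F\|_p\|G\|_t\qquad\text{in case (i)},
$$
$$
\int_{\mathbb R^n_+}G\,EF\,dx\ \le\ C\,\|F\|_p\|G\|_t\qquad\text{in case (ii)}.
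$$
*Equality holds if and only if, almost everywhere,*
$$
F(y)=c\,\bigl(|y-y_0|^2+b^2\bigr)^{-d/p} \tag{2}
$$
*and $G=c'(EF)^{q-1}$, for some $b,c,c'>0$ and $y_0\in\partial\mathbb R^n_+$.*

In the notation of [DGZ], $C$ is $C_{e_1}(n,\alpha)$ in case (i) and $C_{e_2}(n,\alpha)/2$ in case (ii). The condition on $G$ is left implicit there.

### Previous proofs

Dou, Guo and Zhu [DGZ] treat the two cases separately. In each case they prove a subcritical inequality, construct its optimizers, establish regularity, and show by moving planes that these optimizers are constant. They then pass to the critical exponents and classify the critical optimizers by moving spheres.

Ngô and Nguyen [NN] proved case (i) by another route. They establish a non-sharp inequality, obtain an optimizer by symmetric decreasing rearrangement and a compactness argument in the style of Lieb [L], and classify the solutions of the Euler–Lagrange system by moving spheres. Case (ii) with $\alpha=2$ is due to Hang, Wang and Yan [HWY], who used concentration-compactness, symmetrization and conformal invariance. Chen [C] extended their result to another family of kernels.

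Gluck [G] extended the method of [DGZ] to a two-parameter family of kernels containing case (ii). Dai, Hu and Liu [DHL] obtained reversed inequalities for such kernels. Recently, Guo, Pu and Xia [GPX] derived the reversed inequality from rearrangement and the Carlson–Levin inequality, but for the conformal optimizers with general $\alpha$ they refer to [NN]. Stability versions appear in [FPR, YZ].

### What is new

The contribution of this paper is the proof. It treats (i) and (ii) together, and the same lemma gives both the sharp constant and the optimizers. It needs none of the following:

* a preliminary non-sharp or subcritical inequality;
* symmetric decreasing rearrangement, or any analysis of concentration;
* the Euler–Lagrange equation, or regularity theory;
* moving planes, moving spheres, or a Li–Zhu type classification lemma.

The tools used are basic integration theory, weak compactness in $L^2$, and the elementary formulas for inversions, reflections and the Poisson kernel.

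The ingredients have precedents. Two-point rearrangement, or polarization, goes back to Wolontis [W] and Baernstein and Taylor [BT]; see [BS] for its use in determining equality cases. Playing a rearrangement against conformal invariance is the idea of Lieb [L] and of Carlen and Loss [CL]. Frank and Lieb used conformal reflections in [FL1], and Hersch's centre of mass normalization [He] in [FL2]. An auxiliary bound (in $L^2$), later removed by truncation, already appears in [DGZ].

Two observations make the present argument short. First, we centre $f$ itself rather than $f^p$. This only requires an extremum of the extension of $f$, and it is exactly what makes polarization strict. Second, after any Möbius transformation, a constraint $1/M\le f\le M$ is still preserved by one of the two polarizations across each hyperplane through the origin. The constraint therefore supplies compactness without obstructing the symmetry argument.

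## 2. The inequality on the ball

In this section $n\ge2$, and $p,q$ are any real exponents with
$$
p>1,\ q>1\qquad\text{or}\qquad 0<p<1,\ q<0 .
$$
Put $s=d-d/p$, which is nonzero. For $x\in B$ and $\xi\in S$ let
$$
P(x,\xi)=\frac{1-|x|^2}{|x-\xi|^2},\qquad d\mu(x)=\frac{dx}{(1-|x|^2)^n}.
$$
For a nonnegative, nonzero $f\in L^p(S)$, define
$$
Uf(x)=\int_SP(x,\xi)^sf(\xi)\,d\xi,\qquad J(f)=\int_B(Uf)^q\,d\mu,\qquad Q(f)=\frac{J(f)}{\|f\|_p^q}.
$$
For $z\in B$ let $w_z(\xi)=P(z,\xi)^{d/p}$.

**Theorem 2.** *Suppose that $J(1)<\infty$. Then $Q(f)\le Q(1)$, with equality if and only if $f=c\,w_z$ for some $c>0$ and $z\in B$.*

If $f\notin L^1(S)$, then $p<1$, $q<0$ and $Uf\equiv\infty$, so $Q(f)=0<Q(1)$. We may therefore restrict attention to *admissible* functions, meaning nonnegative, nonzero functions in $L^1(S)\cap L^p(S)$. For these, $Uf$ is positive and smooth in $B$.

### Möbius invariance

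The inversion in the sphere with centre $a$ and radius $r$ is
$$
\phi(x)=a+\rho(x)(x-a),\qquad \rho(x)=\frac{r^2}{|x-a|^2}.
$$
It is an involution, its differential is $\rho(x)$ times an orthogonal map, and
$$
|\phi(x)-\phi(y)|^2=\rho(x)\rho(y)|x-y|^2. \tag{3}
$$

For $z\in B\setminus\{0\}$, let $\phi_z$ be the inversion with $a=z/|z|^2$ and $r^2=|a|^2-1$. It exchanges $0$ and $z$, and expanding the square gives
$$
1-|\phi_z(x)|^2=\rho(x)(1-|x|^2). \tag{4}
$$
For $z=0$, take $\phi_0=\mathrm{id}$ and $\rho=1$.

By (3) and (4), $\phi_z$ preserves $B$, $S$ and $\mu$, and
$$
P(\phi_zx,\phi_z\xi)\,\rho(\xi)=P(x,\xi).
$$
Taking $x=z$ shows that $\rho=P(z,\cdot)$ on $S$. Define
$$
T_zf=w_z\cdot(f\circ\phi_z).
$$
This is an involution on the admissible functions. The Jacobian of $\phi_z$ on $S$ is $\rho^d$, and $w_z=\rho^{d/p}=\rho^{d-s}$. A change of variables therefore gives
$$
\|T_zf\|_p=\|f\|_p,\qquad U(T_zf)=(Uf)\circ\phi_z,\qquad Q(T_zf)=Q(f). \tag{5}
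$$
In particular, $Q(c\,w_z)=Q(1)$ for all $c>0$ and $z\in B$.

### Centring

Call $h$ *centred* if $\int_S\xi\,h(\xi)\,d\xi=0$.

**Lemma 3.** *If $f$ is admissible and $J(f)<\infty$, then $T_zf$ is centred for some $z\in B$.*

*Proof.* Let $B'=\{|x|<1/2\}$. We have $P(0,\xi)=1$, and $1/3\le P(x,\xi)\le3$ for $x\in B'$. Hence $Uh(0)^q\le3^{|sq|}\,Uh(x)^q$ for all admissible $h$ and all $x\in B'$. Take $h=T_zf$ and integrate over $B'$. By (5),
$$
Uf(z)^q\le\frac{3^{|sq|}}{\mu(B')}\int_{\phi_z(B')}(Uf)^q\,d\mu .
$$
By (4), $1-|\phi_z(x)|^2\le4(|z|^{-2}-1)$ for $x\in B'$. Thus $\phi_z(B')$ leaves every compact subset of $B$ as $|z|\to1$. Since $J(f)<\infty$, it follows that $Uf(z)^q\to0$ as $|z|\to1$.

The positive function $(Uf)^q$ therefore attains its maximum at some $z\in B$. For this $z$, the function $U(T_zf)=(Uf)\circ\phi_z$ has a critical point at $0$. Since $\nabla_xP(0,\xi)=2\xi$, this says that $2s\int_S\xi\,T_zf(\xi)\,d\xi=0$. ∎

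### Polarization

Fix a unit vector $e$, and let $\bar x=x-2(x\cdot e)e$ be the reflection of $x$ in $e^\perp$. Let $B_+$ and $S_+$ be the parts of $B$ and $S$ where $x\cdot e>0$. Note that
$$
|x-\bar\xi|^2-|x-\xi|^2=4(x\cdot e)(\xi\cdot e). \tag{6}
$$
The *polarization* of $h$ is
$$
h^e(\xi)=\begin{cases}\max\{h(\xi),h(\bar\xi)\},&\xi\in S_+,\\[2pt] \min\{h(\xi),h(\bar\xi)\},&\xi\notin S_+.\end{cases}
$$
It only exchanges values within pairs $\{\xi,\bar\xi\}$, so it preserves admissibility and $\|h\|_p$. It also preserves pointwise inequalities between functions, and it commutes with multiplication by positive constants.

**Lemma 4.** *Let $h$ be admissible and centred, with $J(h)<\infty$. Then $J(h^e)>J(h)$, unless $h(\bar\xi)=h(\xi)$ almost everywhere.*

*Proof.* For $x\in B_+$ and $\xi\in S_+$, put
$$
K_\pm(x,\xi)=\tfrac12\bigl(P(x,\xi)^s\pm P(x,\bar\xi)^s\bigr),\qquad D(\xi)=h(\xi)-h(\bar\xi).
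$$
Since $P(\bar x,\xi)=P(x,\bar\xi)$, we have $Uh(x)=m(x)+\delta(x)$ and $Uh(\bar x)=m(x)-\delta(x)$, where
$$
m(x)=\int_{S_+}K_+(x,\xi)\bigl(h(\xi)+h(\bar\xi)\bigr)\,d\xi,\qquad \delta(x)=\int_{S_+}K_-(x,\xi)D(\xi)\,d\xi .
$$
Therefore
$$
J(h)=\int_{B_+}\bigl[(m+\delta)^q+(m-\delta)^q\bigr]\,d\mu . \tag{7}
$$
Replacing $h$ by $h^e$ leaves $m$ unchanged and replaces $\delta$ by
$$
\delta^*(x)=\int_{S_+}K_-(x,\xi)\,|D(\xi)|\,d\xi .
$$
Here $|\delta^*|<m$, because $Uh^e>0$.

Suppose that $D$ is not zero almost everywhere. Since $h$ is centred, $\int_{S_+}(\xi\cdot e)D(\xi)\,d\xi=0$. So $D$ takes both signs on sets of positive measure. On the other hand, (6) shows that $K_-$ never vanishes and has the sign of $s$. Hence $|\delta|<|\delta^*|$ at every point of $B_+$.

As $q>1$ or $q<0$, the function $\tau\mapsto(m+\tau)^q+(m-\tau)^q$ is even and strictly convex on $(-m,m)$. It is thus strictly increasing in $|\tau|$. So polarization strictly increases the integrand in (7) everywhere. Since $J(h)<\infty$, it strictly increases the integral. ∎

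### Maximizers

For $1<M<\infty$, let $\mathcal F_M$ be the set of measurable functions on $S$ with $1/M\le f\le M$. Let $\mathcal F_\infty$ be the set of all admissible functions.

**Lemma 5.** *Let $1<M\le\infty$. If $f$ maximizes $Q$ over $\mathcal F_M$ and $Q(f)<\infty$, then $f=c\,w_z$ for some $c>0$ and $z\in B$. In particular, $Q(f)=Q(1)$.*

*Proof.* By Lemma 3, choose $z$ so that $h=T_zf$ is centred. By (5), $h$ maximizes $Q$ over
$$
T_z\mathcal F_M=\{g\text{ admissible}:\ w_z/M\le g\le Mw_z\},
$$
where the bounds are void if $M=\infty$.

Take any hyperplane through the origin, and choose its unit normal $e$ so that $z\cdot e\ge0$. By (6), $w_z(\xi)\ge w_z(\bar\xi)$ for $\xi\in S_+$. In other words, $(w_z)^e=w_z$. Since polarization preserves order, $h^e\in T_z\mathcal F_M$. As $\|h^e\|_p=\|h\|_p$, maximality gives $J(h^e)\le J(h)$. By Lemma 4, $h$ is invariant under reflection in the hyperplane.

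Reflections generate $O(n)$, so $h\circ A=h$ almost everywhere for each $A\in O(n)$. Averaging over $O(n)$ shows that $h$ equals a constant $c$ almost everywhere. Hence $f=T_zh=c\,w_z$. ∎

### Proof of Theorem 2

Let $M<\infty$. For $f\in\mathcal F_M$ we have
$$
(Uf)^q\le M^{|q|}(U1)^q\in L^1(\mu), \tag{8}
$$
so $Q$ is bounded on $\mathcal F_M$. The set $\mathcal F_M$ is closed, bounded and convex in $L^2(S)$. Hence some maximizing sequence $f_j$ converges weakly to a function $f\in\mathcal F_M$. Then $Uf_j\to Uf$ pointwise, and $J(f_j)\to J(f)$ by (8) and dominated convergence.

If $p>1$, convexity gives
$$
f_j^p\ge f^p+pf^{p-1}(f_j-f),
$$
and if $p<1$, concavity gives the opposite inequality. The integral of the last term tends to $0$, because $f^{p-1}$ is bounded. Since $q$ has the sign of $p-1$, in both cases we get $\liminf_j\|f_j\|_p^q\ge\|f\|_p^q$. Thus $f$ maximizes $Q$ over $\mathcal F_M$. By Lemma 5,
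$$
Q\le Q(1)\quad\text{on }\mathcal F_M,\qquad\text{for every }M<\infty .
$$

Now let $f$ be any admissible function, and put $f_M=\min\{M,\max\{f,1/M\}\}\in\mathcal F_M$. Then $f_M\le f+1$, and $f_M\to f$ pointwise as $M\to\infty$. By dominated convergence, $\|f_M\|_p\to\|f\|_p$ and $Uf_M\to Uf$ pointwise. Fatou's lemma gives
$$
Q(f)\le\liminf_{M\to\infty}Q(f_M)\le Q(1).
$$

If equality holds, then $f$ maximizes $Q$ over $\mathcal F_\infty$, so $f=c\,w_z$ by Lemma 5. The converse was noted after (5). ∎

## 3. Proof of Theorem 1

It remains to change variables and apply Hölder's inequality. Take the exponents of Section 1. In case (i) we have $0<p<1$ and $q<0$, and in case (ii) we have $p,q>1$. By (1), the number $s$ agrees with that of Section 2.

**The constant is finite.** Since $sq-n=\beta q$, we have $J(1)=\int_BH^q\,dx$. In case (i), $s<0$, so $H$ is continuous and positive on $\overline B$. In case (ii),
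$$
0<H(x)\le2^{\alpha-2}\int_S\frac{1-|x|^2}{|x-\xi|^n}\,d\xi=2^{\alpha-2}|S|,
$$
by the normalization of the Poisson kernel. In both cases $0<J(1)<\infty$, and $C^q=2^{-\beta q}Q(1)$.

**Transfer to the half space.** Let $\psi$ be the inversion with centre $a=-e_n=(0,\dots,0,-1)$ and $r^2=2$, and let $\rho$ now denote its conformal factor. Then
$$
(\psi x)_n=\tfrac12\rho(x)(1-|x|^2).
$$
So $\psi$ maps $B$ onto $\mathbb R^n_+$ and $S\setminus\{-e_n\}$ onto $\partial\mathbb R^n_+$.

Given $F$, put $f=\rho^{d/p}\,(F\circ\psi)$ on $S$, so that $\|f\|_p=\|F\|_p$. Substituting $y=\psi\xi$ and using (3) and (1), we find
$$
EF(\psi x)=2^{-\beta}\bigl[\rho(x)(1-|x|^2)\bigr]^{\beta-s}\,Uf(x). \tag{9}
$$
Raise this to the power $q$ and integrate over $B$ against the Jacobian $\rho(x)^n\,dx$. Since $q(\beta-s)=-n$, Theorem 2 gives
$$
\int_{\mathbb R^n_+}(EF)^q\,dx=2^{-\beta q}J(f)\le C^q\|F\|_p^q. \tag{10}
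$$

Equality holds in (10) exactly when $f$ is a positive multiple of some $w_z$. By (3), this means that
$$
F(\psi\xi)=\text{const}\cdot\bigl(\rho(\xi)|z-\xi|^2\bigr)^{-d/p}=\text{const}\cdot|\psi z-\psi\xi|^{-2d/p}.
$$
The point $\psi z=y_0+be_n$ ranges over all of $\mathbb R^n_+$, so these are precisely the functions (2).

**Case (ii).** By Hölder's inequality and (10),
$$
\int G\,EF\le\|G\|_t\|EF\|_q\le C\|G\|_t\|F\|_p .
$$
The first step is an equality exactly when $G=c'(EF)^{q-1}$, and the second exactly when (2) holds.

**Case (i).** If $\int G\,EF=\infty$, the asserted inequality holds strictly. Otherwise (9) shows that $f\in L^1(S)$, and hence that $0<EF<\infty$ everywhere. Hölder's inequality with exponents $1/t$ and $1/(1-t)$ gives
$$
\int G^t=\int(G\,EF)^t(EF)^{-t}\le\Bigl(\int G\,EF\Bigr)^t\Bigl(\int(EF)^q\Bigr)^{1-t},
$$
with equality exactly when $G=c'(EF)^{q-1}$. Since $q<0$, this and (10) yield
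$$
\int G\,EF\ge\|G\|_t\|EF\|_q\ge C\|G\|_t\|F\|_p .
$$
The second step is again an equality exactly when (2) holds.

Finally, in both cases, if $F$ is given by (2) and $G=c'(EF)^{q-1}$, then $G^t$ and $G\,EF$ are multiples of the integrable function $(EF)^q$. So these pairs satisfy the hypotheses and give equality. ∎

## 4. Remarks on scope

**Other kernels.** As $|x|\to1$, the integral $\int_S|x-\xi|^{-2s}d\xi$ is comparable to $1$, to $\log\frac1{1-|x|}$, or to $(1-|x|)^{d-2s}$, according as $2s<d$, $2s=d$ or $2s>d$. With $p'=p/(p-1)$, the hypothesis $J(1)<\infty$ of Theorem 2 therefore holds exactly when
$$
p>1,\ \ q>\max\{p,p'\}\qquad\text{or}\qquad 0<p<1,\ \ q<p'.
$$
Apart from this hypothesis, Section 3 used only the relations (1). So Theorem 1 holds for all such $p,q$, with $t,s,\beta$ defined by (1). The inequality is $\le$ when $p>1$ and $\ge$ when $p<1$. In particular, the same proof gives the sharp inequality of [G, Theorem 1.1] with its nonnegative optimizers, and its reversed analogue.

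**What is not reproved.** The moving spheres arguments in [DGZ, NN, G] classify positive solutions of the Euler–Lagrange equations, not just optimizers, and [NN] also treats non-conformal exponents. Those results are not part of Theorem 1, and we neither use nor reprove them.
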